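\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsfonts}
\usepackage{stmaryrd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Fitt}{\mathrm{Fitt}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Frac}{\mathrm{Frac}}
\newcommand{\coker}{\mathrm{coker}}
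\newcommand{\cl}{\mathrm{cl}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\cyc}{\chi_{\mathrm{cyc}}}
\newcommand{\Nv}{\mathrm{N}v}
\newcommand{\et}{\mathrm{\acute{e}t}}

\title[From the EIMC to the Brumer--Stark conjecture]{On deducing the non-abelian Brumer--Stark conjecture from the equivariant\\ Iwasawa main conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Johnston and Nickel: for an odd prime $p$, the equivariant Iwasawa main conjecture (EIMC) implies that imprimitive $p$-adic Stickelberger elements lie in the non-commutative Fitting invariants of duals of minus ray class groups. As in the original, nothing is assumed about $\mu$-invariants. The main conjecture is linked to the ray class group by one explicit pairing, which evaluates Kummer radicals on divisors of degree zero.
\end{abstract}

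\maketitle

\section{Introduction}

Let $L/K$ be a CM-extension, by which we mean a finite Galois extension of a totally real number field by a CM field, and let $G$ be its Galois group. Given suitable finite sets $S$ and $T$ of places of $K$, the values at zero of the $S$-truncated, $T$-modified Artin $L$-functions of $G$ form a central element $\theta_S^T$ of $\Q[G]$, the Stickelberger element. For abelian $G$, the Brumer--Stark conjecture predicts that $\theta_S^T$ annihilates the ray class group $\cl_L^T$. Versions for arbitrary $G$ are due to Nickel \cite{Ni11} and to Burns \cite{Bu11}.

Now fix an odd prime $p$ and suppose that $S$ contains the $p$-adic places. The $p$-parts of these conjectures follow from a stronger assertion, which places the Stickelberger element in the Fitting invariant of the Pontryagin dual of $A_L^T$, the minus $p$-part of $\cl_L^T$. Assuming that the relevant Iwasawa $\mu$-invariant vanishes, Greither and Popescu \cite{GP15} proved this for abelian $G$ by means of abstract $1$-motives, and Nickel \cite{Ni13} carried their method over to arbitrary $G$; see \cite{Bu20, Wi} for related cohomological work. Johnston and Nickel \cite[Theorem 5.2]{JN19} then showed that the assertion, formulated with $p$-adic $L$-values, follows from the equivariant Iwasawa main conjecture (EIMC) alone. For abelian $G$ it has since been proved unconditionally by Dasgupta and Kakde \cite{DK23} using Hilbert modular forms, and main conjectures have been deduced from their work \cite{JNab, GaP}. For general $G$, the only proof of the theorem of Johnston and Nickel that we know of is the original one.

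That proof interprets ray class groups by \'etale and flat cohomology in every layer of the cyclotomic tower and compares the two theories in the limit. It then obtains an auxiliary Iwasawa module from a diagram chase with $\Ext$-groups, bounds its projective dimension by comparing the complex in the EIMC with that of Ritter and Weiss, and descends to $L$.

In this article we prove the same theorem by writing down a suitable module directly. Let $K_S$ be the maximal extension of $K$ unramified outside $S$, and let $D^0$ be the compact module of $\Z_p$-divisors of degree zero on the places of $K_S$ above $T$. The proof rests on two observations.
\begin{enumerate}
\item Elements of $A_L^T$ give rise to Kummer radicals in $K_S$. Evaluating these on divisors maps $D^0$ \emph{onto} $\Hom(A_L^T,\mu_{p^\infty})$.
\item The defining sequence $0\to D^0\to D\to\Z_p\to0$ shows that the coinvariants of $D^0$ at the cyclotomic level have projective dimension at most one. It also shows that, up to the Euler factors at $T$, their class in $K$-theory is the one described by the EIMC.
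\end{enumerate}
Thus the EIMC provides a square matrix of relations for the dual of $A_L^T$, and it remains to evaluate a determinant.

Besides elementary Kummer theory and the standard facts that enter the formulation of the EIMC, the only arithmetic input is that $\Gal(K_S/K)$ has cohomological $p$-dimension at most two. We need no flat cohomology, no cohomology of $\mathbb{G}_m$, no comparison of extension classes, no descent theorem for Fitting invariants and no reduction to the case $\zeta_p\in L$. The only class group that occurs is that of $L$.

Several of the ideas have antecedents. The plan of mapping a module of projective dimension one onto the dual of $A_L^T$ is that of \cite{GP15, Ni13, JN19}. When $|T|=1$, our module is an instance of a construction of Ritter and Weiss \cite[\S4]{RW04}, which is also used in \cite[\S8]{JN19}. Lemma \ref{lem:radical} is classical Kummer theory; compare \cite[\S3]{GP15}. Finally, observation (1) is similar in spirit to the description in \cite{DK23} of quotients of Ritter--Weiss modules by cocycles with local trivialisations. What we add is the use of $D^0$, which makes both the surjection and the homological properties immediate for all $T$.

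We proceed as follows. Standard algebraic facts are collected in \S\ref{sec:prelim}, the EIMC is recalled in \S\ref{sec:EIMC}, and the theorem is stated in \S\ref{sec:statement}. Observation (1) is proved in \S\ref{sec:finite}. In \S\ref{sec:infinite} we prove observation (2) and conclude.

\subsection*{Notation and conventions}
Throughout, $p$ is an odd prime. Modules are left modules, and matrices act on row vectors from the right. Thus $\coker(B)=\fA^n/\fA^nB$ for an $n\times n$ matrix $B$ over a ring $\fA$. We also write:

\medskip
\begin{tabular}{ll}
$Z(\fA)$ & the centre of $\fA$\\
$\nr$ & the reduced norm of a semisimple algebra\\
$\mu_q$, $\zeta_q$ & the group of $q$th roots of unity, and a generator\\
$F_\infty$ & the cyclotomic $\Z_p$-extension of a number field $F$\\
$F^+$ & the maximal totally real subfield of $F$\\
$T(F)$ & the places of $F$ above a set $T$ of places of a subfield\\
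$M(p)$ & $\Z_p\otimes_{\Z}M$\\
$M^\vee$ & the Pontryagin dual, with the contragredient action
\end{tabular}

\section{Algebraic preliminaries}\label{sec:prelim}

\subsection{Relative $K$-groups}\label{subsec:K}
Let $\cG$ be a profinite group with a central open subgroup $\Gamma_0\simeq\Z_p$. Then $\Lambda=\Z_p\llbracket\cG\rrbracket$ is free of finite rank over $R=\Z_p\llbracket\Gamma_0\rrbracket$, hence noetherian. The algebra $\cQ=\Frac(R)\otimes_R\Lambda$ is semisimple and does not depend on $\Gamma_0$. By `torsion' we mean $R$-torsion. There is an exact sequence
\begin{equation}\label{eq:K}
K_1(\Lambda)\longrightarrow K_1(\cQ)\stackrel{\partial}{\longrightarrow}K_0(\Lambda,\cQ)\longrightarrow K_0(\Lambda);
\end{equation}
see \cite[Chapter 15]{Sw68}. A perfect complex $C$ of $\Lambda$-modules with torsion cohomology has a class $[C]\in K_0(\Lambda,\cQ)$, and this class is additive in exact triangles. Modules are regarded as complexes in degree $0$. Signs are as in \cite{JN19}, so that $\partial(B)=[\coker(B)]$ for $B\in M_n(\Lambda)\cap\GL_n(\cQ)$. The next lemma is well known.

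\begin{lemma}\label{lem:matrix}
Let $Y$ be a finitely generated torsion $\Lambda$-module of projective dimension at most $1$, and suppose that $[Y]=\partial(x)$ with $x\in K_1(\cQ)$. Then $Y\simeq\coker(B)$ for some $B\in M_n(\Lambda)\cap\GL_n(\cQ)$ whose class in $K_1(\cQ)$ is $x$.
\end{lemma}

\begin{proof}
Choose an exact sequence $0\to P\to\Lambda^n\to Y\to0$; then $P$ is finitely generated and projective. By \eqref{eq:K} we have $[P]=[\Lambda^n]$ in $K_0(\Lambda)$. After adding a free module to both terms, we may therefore assume that $P\simeq\Lambda^n$. Then $Y\simeq\coker(B_0)$ with $B_0\in M_n(\Lambda)\cap\GL_n(\cQ)$, and $\partial(B_0)=\partial(x)$. By \eqref{eq:K} again, $x$ is the product of the classes of $B_0$ and of an invertible matrix $U$ over $\Lambda$. Add identity blocks so that $U$ and $B_0$ have the same size, and take $B=UB_0$.
\end{proof}

\subsection{Fitting invariants}
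Let $\fA$ be a $\Z_p$-order in a semisimple $\Q_p$-algebra and let $M$ be a finitely generated $\fA$-module. To a presentation $\fA^m\to\fA^n\to M\to0$ one attaches the $Z(\fA)$-module generated by the reduced norms of the $n\times n$ submatrices of its matrix. Such modules are considered up to multiplication by reduced norms of invertible matrices over $\fA$. As the presentation varies there is a largest class, denoted $\Fitt^{\max}_{\fA}(M)$, and an element is said to lie in it if it lies in some representative \cite{Ni10}.

If $\Theta\in M_n(\fA)$ and $M$ is a quotient of $\coker(\Theta)$, then appending rows to $\Theta$ gives a presentation of $M$. Hence
\begin{equation}\label{eq:fitt}
\coker(\Theta)\twoheadrightarrow M\quad\Longrightarrow\quad\nr(\Theta)\in\Fitt^{\max}_{\fA}(M).
\end{equation}
We use no other property of Fitting invariants.

\subsection{Compact modules}\label{subsec:compact}
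We refer to \cite[Chapter V, \S2]{NSW} for the following. Let $\Pi$ be a profinite group and put $\Omega=\Z_p\llbracket\Pi\rrbracket$. The compact $\Omega$-modules form an abelian category with enough projectives and exact inverse limits. In it, the projective dimension of $\Z_p$ is the cohomological dimension $\mathrm{cd}_p\,\Pi$.

Let $\cN$ be a closed normal subgroup of $\Pi$. The functor $M\mapsto M_{\cN}$ of (Hausdorff) coinvariants takes projective compact $\Omega$-modules to projective compact $\Z_p\llbracket\Pi/\cN\rrbracket$-modules. For a projective resolution $P_\bullet$ of $M$ we put $\bL(M)=(P_\bullet)_{\cN}$, with $(P_i)_{\cN}$ in degree $-i$. Then $H^{-i}(\bL(M))=H_i(\cN,M)$, and $\bL$ takes short exact sequences to exact triangles.

\section{The equivariant Iwasawa main conjecture}\label{sec:EIMC}

\subsection{Setup}\label{subsec:setup}
Let $K$ be a totally real number field and let $\cL/K$ be a totally real Galois extension that contains $K_\infty$ and is finite over it. Put $\cG=\Gal(\cL/K)$ and $\Gamma_K=\Gal(K_\infty/K)$, and write $g\mapsto\bar g$ for the projection $\cG\to\Gamma_K$. The group $\cG$ is of the kind considered in \S\ref{subsec:K}, whose notation we keep. We factor the $p$-adic cyclotomic character as $\cyc=\omega\kappa$, where $\omega$ is the Teichm\"uller character and $\kappa:\Gamma_K\to1+p\Z_p$.

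Let $S$ be a finite set of places of $K$ containing the archimedean places and those that ramify in $\cL$; in particular, $S$ contains the $p$-adic places. Let $K_S$ be the maximal extension of $K$ unramified outside $S$, and put
\[
\Pi=\Gal(K_S/K),\qquad \cN=\Gal(K_S/\cL),\qquad\Omega=\Z_p\llbracket\Pi\rrbracket.
\]
Since $p$ is odd, \cite[Proposition 8.3.18]{NSW} gives
\begin{equation}\label{eq:cd}
\mathrm{cd}_p\,\Pi\leq2.
\end{equation}

\subsection{The complex}
The algebraic side of the conjecture is
\[
C_S=R\Gamma_{\et}(\Spec(\cO_{\cL,S}),\Q_p/\Z_p)^\vee,
\]
where $\cO_{\cL,S}$ is the ring of $S$-integers of $\cL$. As $p$ is invertible in this ring, the \'etale cohomology here is the Galois cohomology $R\Gamma(\cN,\Q_p/\Z_p)$, by \cite[Chapter II, Proposition 2.9]{Mi06} and passage to the limit. If $P_\bullet$ is a projective resolution of the compact $\Omega$-module $\Z_p$, then $P_\bullet^\vee$ is an injective resolution of $\Q_p/\Z_p$, and the dual of $(P_\bullet^\vee)^{\cN}$ is $(P_\bullet)_{\cN}$. So the definition amounts to
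\begin{equation}\label{eq:C}
C_S\simeq\bL(\Z_p).
\end{equation}
This complex is perfect \cite[Proposition 1.6.5]{FK06}. Its cohomology is $\Z_p$ in degree $0$, the maximal abelian pro-$p$ quotient $X_S$ of $\cN$ in degree $-1$, and zero elsewhere; moreover, $X_S$ is a finitely generated torsion $\Lambda$-module. These are classical consequences of the weak Leopoldt conjecture, which is a theorem for cyclotomic $\Z_p$-extensions; see \cite{Iw73} and \cite[Theorem 11.3.2]{NSW}. In particular, $[C_S]\in K_0(\Lambda,\cQ)$ is defined.

\subsection{$p$-adic Artin $L$-functions}
Let $\pi:\cG\to\GL_d(\cO)$ be an absolutely irreducible representation with open kernel and character $\psi$, where $\cO$ is the ring of integers of a sufficiently large finite extension of $\Q_p$. The rule $g\mapsto\pi(g)\bar g$ defines a continuous ring homomorphism
\[
\tilde\pi:\Lambda\longrightarrow M_d(\cO\llbracket\Gamma_K\rrbracket).
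\]
If we take $\Gamma_0$ inside $\ker\pi$, then $\tilde\pi$ sends non-zero elements of $R$ to non-zero scalars. Hence $\tilde\pi$ extends to $\cQ$ and gives a homomorphism $\det\tilde\pi:K_1(\cQ)\to\Frac(\cO\llbracket\Gamma_K\rrbracket)^\times$.

The $S$-truncated $p$-adic Artin $L$-function $L_{p,S}(s,\psi)$ of Greenberg \cite{Gr83} is given by an element $L_{K,S}(\psi)$ of $\Frac(\cO\llbracket\Gamma_K\rrbracket)$, in the following sense. For $s\in\Z_p$, extend $\kappa^s$ to a continuous $\cO$-algebra homomorphism $\cO\llbracket\Gamma_K\rrbracket\to\cO$. If $L_{K,S}(\psi)=a/b$ with $a,b\in\cO\llbracket\Gamma_K\rrbracket$ and $\kappa^s(b)\neq0$, then
\begin{equation}\label{eq:Lp}
L_{p,S}(1-s,\psi)=\kappa^s(a)/\kappa^s(b).
\end{equation}

\subsection{The conjecture}

\begin{conj}[EIMC for $\cL/K$]\label{conj:EIMC}
Some $\zeta_S\in K_1(\cQ)$ satisfies $\partial(\zeta_S)=-[C_S]$ and $\det\tilde\pi(\zeta_S)=L_{K,S}(\psi)$ for all $\pi$ and $\psi$ as above.
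\end{conj}

The choice of $S$ does not affect the validity of the conjecture (see \cite[\S4]{JN18}). Ritter and Weiss \cite{RW11} and Kakde \cite{Ka13} proved it when $X_S$ is finitely generated over $\Z_p$, and further cases are in \cite{JN18, JNab}.

\begin{remark}
In \cite{JN18, JN19} the second condition is written $\nr(\zeta_S)=\Phi_S$. By the definition of $\Phi_S$, this means that $j_\psi(\nr(\zeta_S))=L_{K,S}(\psi)$ for all $\psi$, with $j_\psi$ as in \cite[Proposition 6]{RW04}. The two conditions agree because $j_\psi\circ\nr=\det\tilde\pi$, as we now recall.

Extend scalars to $\cO[1/p]$ and put $H=\Gal(\cL/K_\infty)$. Let $e_\psi$ be the sum of the central idempotents of the distinct irreducible constituents of $\psi|_H$. By \cite[Propositions 5 and 6]{RW04}, the algebra $\cQ e_\psi$ is simple, and its centre is the fraction field of the Iwasawa algebra on an element $\gamma_\psi=gc$, where $g\in\cG$, $c\in\cO[1/p][H]e_\psi$ and $\pi(gc)=1$. The map $j_\psi$ projects onto this centre and then sends $\gamma_\psi$ to $\bar g$. Since $\tilde\pi(e_\psi)=1$ and $\tilde\pi(\gamma_\psi)=\pi(gc)\bar g=\bar g$, the restriction of $\tilde\pi$ to the centre is $j_\psi$. Since $\pi$ is absolutely irreducible, the image of $\tilde\pi$ spans the full matrix algebra. Thus $\tilde\pi$ is a splitting of $\cQ e_\psi$, and its determinant is $j_\psi\circ\nr$ by the definition of the reduced norm.
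\end{remark}

\section{Statement of the main theorem and corollary}\label{sec:statement}

\subsection{Ray class groups and Stickelberger elements}\label{subsec:data}
Let $L/K$ be a CM-extension with Galois group $G$ and complex conjugation $j\in G$. Put $\fA=\Z_p[G]_-=\Z_p[G]/(1+j)$, and write $M^-$ for the part of a $\Z_p[G]$-module $M$ on which $j=-1$. Let $S$ and $T$ be finite sets of places of $K$ such that
\begin{enumerate}
\item[(a)] $S$ contains the archimedean places, the $p$-adic places and the places that ramify in $L$;
\item[(b)] $T$ is non-empty and disjoint from $S$.
\end{enumerate}
For each $v\in T$, fix a place $\tilde v$ of $K_S$ above $v$ and let $\phi_v\in\Gal(K_S/K)$ be its Frobenius automorphism. We use the same symbol for its images in quotient groups. Note that $\cyc(\phi_v)$ is the absolute norm $\Nv$.

Let $L_T^\times$ be the group of elements of $L^\times$ that are congruent to $1$ modulo every place in $T(L)$, and let $J_T$ be the group of fractional ideals of $L$ prime to $T(L)$. The ray class group $\cl_L^T$ is the cokernel of $L_T^\times\to J_T$, and we put $A_L^T=\cl_L^T(p)^-$.

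An element of $Z(\Q_p\otimes_{\Z_p}\fA)$ is determined by its components at the absolutely irreducible $p$-adic characters $\chi$ of $G$ that are odd, meaning that $\chi(j)=-\chi(1)$. Let $\rho_\chi$ be a representation with character $\chi$ and let $\check\chi$ be the contragredient character. The $p$-adic Stickelberger element $\theta_{p,S}^T$ has $\chi$-component $L_{p,S}(0,\check\chi\omega)\prod_{v\in T}\det(1-\Nv\,\rho_\chi(\phi_v^{-1}))$. The anti-involution $\sharp$ induced by $g\mapsto g^{-1}$ interchanges the components at $\chi$ and $\check\chi$, so
\begin{equation}\label{eq:theta}
\bigl((\theta_{p,S}^T)^\sharp\bigr)_\chi=L_{p,S}(0,\chi\omega)\prod_{v\in T}\det\bigl(1-\Nv\,\rho_\chi(\phi_v)\bigr).
\end{equation}

\subsection{The results}

\begin{theorem}[Johnston--Nickel]\label{thm:main}
Let $L/K$, $S$ and $T$ be as in \S\ref{subsec:data}, and assume the EIMC for $L(\zeta_p)^+_\infty/K$. Then there is a square matrix $\Theta$ over $\Z_p[G]_-$ such that $\nr(\Theta)=(\theta_{p,S}^T)^\sharp$ and $(A_L^T)^\vee$ is a quotient of $\coker(\Theta)$. In particular,
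\[
(\theta_{p,S}^T)^\sharp\in\Fitt^{\max}_{\Z_p[G]_-}\bigl((A_L^T)^\vee\bigr).
\]
\end{theorem}

\begin{remark}
In place of $T\neq\emptyset$, the hypothesis $\mathrm{Hyp}(S,T)$ of \cite[Theorem 5.2]{JN19} asks that $L_T^\times$ contain no root of unity other than $1$. This forces $T\neq\emptyset$, so Theorem \ref{thm:main} contains that result in full.
\end{remark}

The consequence for the conjectures of \cite{Ni11} is obtained in the known way. The restriction to monomial groups in \cite[Corollary 5.4]{JN19} is no longer needed, thanks to Ellerbrock and Nickel \cite{EN}.

\begin{corollary}
Let $L/K$ be a CM-extension, let $S$ satisfy \emph{(a)}, and assume the EIMC for $L(\zeta_p)^+_\infty/K$. Then the $p$-parts of the non-abelian Brumer and Brumer--Stark conjectures of \cite{Ni11} hold for $L/K$ and $S$.
\end{corollary}

\begin{proof}
By the proof of \cite[Corollary 4.6]{Ni13}, it is enough that $(\theta_S^T)^\sharp$ lie in $\Fitt^{\max}_{\fA}((A_L^T)^\vee)$ whenever $\mathrm{Hyp}(S,T)$ holds. It is shown in \cite{EN} that $L_{p,S}(0,\psi)=L_S(0,\psi\omega^{-1})$ for every totally even Artin character $\psi$. Thus $\theta_S^T$ and $\theta_{p,S}^T$ have the same odd components, and Theorem \ref{thm:main} applies.
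\end{proof}

\section{Proof of Theorem \ref{thm:main}: the finite level}\label{sec:finite}

\subsection{Kummer radicals}
Write $A=A_L^T$ and fix a power $q$ of $p$ that annihilates $A$. Since $T$ contains no $p$-adic place, distinct roots of unity of $p$-power order remain distinct modulo any place above $T$. We use this repeatedly.

\begin{lemma}\label{lem:radical}
There is a $G$-stable group $W$ with $(L_T^\times)^q\subseteq W\subseteq L_T^\times$ such that $W/(L_T^\times)^q\simeq A$ as $G$-modules and every element of $W$ generates the $q$th power of a fractional ideal.
\end{lemma}

\begin{proof}
The kernel of $L_T^\times\to J_T$ is $E=\cO_L^\times\cap L_T^\times$. For $\varepsilon\in E$, the unit $\varepsilon^{1-j}$ has absolute value $1$ at every archimedean place, so it is a root of unity. Its order is prime to $p$, because it lies in $L_T^\times$ and $T\neq\emptyset$. Hence $E(p)^-=0$, and
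\[
0\longrightarrow L_T^\times(p)^-\longrightarrow J_T(p)^-\longrightarrow A\longrightarrow0
\]
is exact. The middle term is torsion-free, so the snake lemma for multiplication by $q$ identifies $A$ with the kernel of $(L_T^\times/(L_T^\times)^q)^-\to(J_T/J_T^q)^-$. Let $W$ be the preimage of this kernel in $L_T^\times$.
\end{proof}

We identify $A$ with $W/(L_T^\times)^q$. Let $F$ be obtained from $L$ by adjoining all $q$th roots of all elements of $W$. Then $\mu_q\subset F$, and $F/K$ is finite and Galois because $A$ is finite and $W$ is $G$-stable. The last assertion of the lemma shows that $F/L$ is unramified outside $p$. Hence $F\subseteq K_S$.

\subsection{Evaluating radicals on divisors}
Let $D_F$ be the free $\Z_p$-module on $T(F)$, and let $D_F^0$ be the kernel of the map $\deg:D_F\to\Z_p$ that sends each place to $1$. The group $\Gal(F/K)$ acts on $D_F^0$ by permuting places, and on $\Hom(A,\mu_q)$ by $(\sigma f)(a)=\sigma(f(\sigma^{-1}a))$.

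\begin{prop}\label{prop:pairing}
There is a surjection $D_F^0\to\Hom(A,\mu_q)$ of $\Z_p[\Gal(F/K)]$-modules.
\end{prop}

\begin{proof}
Let $\alpha\in W$ and choose $\beta\in F$ with $\beta^q=\alpha$. For $w\in T(F)$ we have $\beta^q\equiv1\bmod w$, so there is a unique $\beta(w)\in\mu_q$ with $\beta\equiv\beta(w)\bmod w$. For $z=\sum_wn_ww\in D_F^0$ put
\[
\langle z,\alpha\rangle=\prod_{w\in T(F)}\beta(w)^{n_w}\in\mu_q.
\]
Replacing $\beta$ by $\xi\beta$ with $\xi\in\mu_q$ multiplies this by $\xi^{\deg z}=1$. So the symbol is well defined, and it is clearly bilinear. It is trivial for $\alpha\in(L_T^\times)^q$, since we may then choose $\beta\in L_T^\times$. For $\sigma\in\Gal(F/K)$ we have $(\sigma\beta)(\sigma w)=\sigma(\beta(w))$, and so $\langle\sigma z,\sigma\alpha\rangle=\sigma\langle z,\alpha\rangle$. Thus $z\mapsto\langle z,\cdot\,\rangle$ is an equivariant homomorphism $D_F^0\to\Hom(A,\mu_q)$.

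By duality for finite abelian groups, it remains to show that if $\langle z,\alpha\rangle=1$ for all $z$, then $\alpha\in(L_T^\times)^q$. Taking $z=w-w'$, we see that $\beta(w)$ does not depend on $w$. After dividing $\beta$ by this root of unity, we have $\beta\equiv1$ modulo every place in $T(F)$, and the same is then true of the conjugates of $\beta$. For $\sigma\in\Gal(F/L)$, the element $\sigma(\beta)/\beta$ of $\mu_q$ is therefore congruent to $1$ modulo a place above $T$, and so equals $1$. Hence $\beta\in L$. The congruences now say that $\beta\in L_T^\times$, as required.
\end{proof}

\section{Proof of Theorem \ref{thm:main}: the infinite level}\label{sec:infinite}

\subsection{The module of divisors}
We apply the notation of \S\ref{sec:EIMC} to the field $\cL=L(\zeta_p)^+_\infty=L(\mu_{p^\infty})^+$ and the given set $S$. Let $F'$ run through the finite Galois extensions of $K$ in $K_S$, and define $D_{F'}$ as for $F$. Put $D=\varprojlim D_{F'}$, where the transition maps send a place to the place below it. These maps preserve degrees, so we have an exact sequence of compact $\Omega$-modules
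\begin{equation}\label{eq:D}
0\longrightarrow D^0\longrightarrow D\stackrel{\deg}{\longrightarrow}\Z_p\longrightarrow0,
\end{equation}
which defines $D^0$. Our Iwasawa module is $Y=(D^0)_{\cN}$.

\begin{lemma}\label{lem:D}
Right multiplication by the elements $1-\phi_v$ gives an exact sequence
\[
0\longrightarrow\bigoplus_{v\in T}\Omega\longrightarrow\bigoplus_{v\in T}\Omega\longrightarrow D\longrightarrow0.
\]
Moreover, each $1-\phi_v$ is a unit in $\cQ$.
\end{lemma}

\begin{proof}
Since $\cyc(\phi_v)=\Nv$ is not a root of unity, $\phi_v$ has infinite order in $\Gamma_K\simeq\Z_p$.

Let $f_{F'}$ be the order of $\phi_v$ in $\Gal(F'/K)$ and put $\nu_{F'}=\sum_{0\le i<f_{F'}}\phi_v^i$. Consider right multiplication by $1-\phi_v$ on $\Z_p[\Gal(F'/K)]$. The map $\sigma\mapsto\sigma(\tilde v|_{F'})$ identifies its cokernel with the free $\Z_p$-module on the places of $F'$ above $v$. Its kernel is the left ideal generated by $\nu_{F'}$. For $F''\supseteq F'$, the image of $\nu_{F''}$ is $(f_{F''}/f_{F'})\nu_{F'}$, and $f_{F''}/f_{F'}$ is divisible by any given power of $p$ once $F''$ is large enough. So the kernels have inverse limit zero. Passing to the limit and summing over $v$ gives the exact sequence.

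In $\cG$, some power $\phi_v^m$ with $m\geq1$ is a non-trivial element of $\Gamma_0$. Thus $1-\phi_v$ divides the non-zero element $1-\phi_v^m$ of $R$ on both sides, which proves the second claim.
\end{proof}

Let $\delta_T\in K_1(\cQ)$ be the product of the classes of the elements $1-\phi_v$ for $v\in T$.

\begin{prop}\label{prop:Y}
The $\Lambda$-module $Y$ is finitely generated, torsion and of projective dimension at most $1$, and $[Y]=\partial(\delta_T)-[C_S]$ in $K_0(\Lambda,\cQ)$.
\end{prop}

\begin{proof}
By \eqref{eq:C}, applying $\bL$ to \eqref{eq:D} gives an exact triangle
\begin{equation}\label{eq:triangle}
\bL(D^0)\longrightarrow\bL(D)\longrightarrow C_S.
\end{equation}
By Lemma \ref{lem:D}, the complex $\bL(D)$ is quasi-isomorphic to the torsion module $\bigoplus_{v\in T}\Lambda/\Lambda(1-\phi_v)$, and it is perfect of class $\partial(\delta_T)$. The cohomology sequence of \eqref{eq:triangle} now shows that $\bL(D^0)$ is acyclic outside degree $0$, and that
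\[
0\longrightarrow X_S\longrightarrow Y\longrightarrow\bigoplus_{v\in T}\Lambda/\Lambda(1-\phi_v)\longrightarrow\Z_p\longrightarrow0
\]
is exact. In particular, $Y$ is finitely generated and torsion.

As compact $\Omega$-modules, $D$ has projective dimension at most $1$ by Lemma \ref{lem:D}, and $\Z_p$ has projective dimension at most $2$ by \eqref{eq:cd}. So \eqref{eq:D} shows that $D^0$ has projective dimension at most $1$. Computing $\bL(D^0)$ from a resolution of length one, we obtain an exact sequence $0\to Q_1\to Q_0\to Y\to0$ in which $Q_0$ and $Q_1$ are projective compact $\Lambda$-modules. By Schanuel's lemma, the kernel of any surjection $\Lambda^n\to Y$ is then a projective compact module. It is finitely generated because $\Lambda$ is noetherian, so it is a direct summand of a free module of finite rank. Thus $Y$ has projective dimension at most $1$ in the ordinary sense.

Finally, since $\bL(D^0)\simeq Y$, the formula for $[Y]$ follows from \eqref{eq:triangle}.
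\end{proof}

\subsection{Specialisation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\zeta_S$ be as in Conjecture \ref{conj:EIMC}. Then $[Y]=\partial(\zeta_S\delta_T)$ by Proposition \ref{prop:Y}. Lemma \ref{lem:matrix} therefore gives a matrix $B\in M_n(\Lambda)$ that represents $\zeta_S\delta_T$ and satisfies $\coker(B)\simeq Y$.

Consider the continuous homomorphism
\[
\tau:\Pi\longrightarrow\fA^\times,\qquad\sigma\longmapsto\cyc(\sigma)\,\sigma|_L.
\]
It factors through $\Gal(L(\mu_{p^\infty})/K)$ and sends complex conjugation to $-j=1$. So it factors through $\cG$ and extends to a continuous ring homomorphism $\tau:\Lambda\to\fA$. We show that $\Theta=\tau(B)$ has the two required properties.

\emph{The surjection.} A group isomorphism $\mu_q\simeq q^{-1}\Z/\Z$ identifies $\Hom(A,\mu_q)$ with $A^\vee$, and the action of $\sigma\in\Pi$ becomes multiplication by $\tau(\sigma)$. In particular, $\cN$ acts trivially. The projection $D\to D_F$ is surjective and preserves degrees, so it maps $D^0$ onto $D_F^0$. Proposition \ref{prop:pairing} thus yields a surjection
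\[
\coker(B)\simeq(D^0)_{\cN}\longrightarrow A^\vee
\]
of $\Lambda$-modules, where $\Lambda$ acts on $A^\vee$ through $\tau$. The images of the $n$ standard generators generate $A^\vee$ over $\fA$ and satisfy the relations given by the rows of $\Theta$. Hence $A^\vee$ is a quotient of $\coker(\Theta)$.

\emph{The reduced norm.} Let $\chi$ be an odd irreducible character of $G$, and realise $\rho_\chi$ over $\cO$. Then $\pi=\rho_\chi\otimes\omega$ is an absolutely irreducible representation of $\Gal(L(\zeta_p)/K)$ that is trivial on complex conjugation. We may therefore view it as a representation of $\cG$, with character $\chi\omega$. For $g\in\cG$ we have $\rho_\chi(\tau(g))=\kappa(\bar g)\pi(g)$. By linearity and continuity,
\begin{equation}\label{eq:twist}
\rho_\chi\circ\tau=\kappa\circ\tilde\pi\quad\text{on }\Lambda,
\end{equation}
where $\kappa$ is applied to each matrix entry. Now put
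\[
a=\det\tilde\pi(B),\qquad b=\prod_{v\in T}\det\tilde\pi(1-\phi_v).
\]
Both lie in $\cO\llbracket\Gamma_K\rrbracket$, and $a/b=\det\tilde\pi(\zeta_S)=L_{K,S}(\chi\omega)$. By \eqref{eq:twist},
\[
\kappa(a)=\det\rho_\chi(\Theta),\qquad\kappa(b)=\prod_{v\in T}\det\bigl(1-\Nv\,\rho_\chi(\phi_v)\bigr).
\]
Here $\kappa(b)\neq0$, because the eigenvalues of $\rho_\chi(\phi_v)$ are roots of unity. So \eqref{eq:Lp} with $s=1$ gives
\[
\det\rho_\chi(\Theta)=L_{p,S}(0,\chi\omega)\prod_{v\in T}\det\bigl(1-\Nv\,\rho_\chi(\phi_v)\bigr).
\]
The left-hand side is the $\chi$-component of $\nr(\Theta)$, and by \eqref{eq:theta} the right-hand side is that of $(\theta_{p,S}^T)^\sharp$. Hence $\nr(\Theta)=(\theta_{p,S}^T)^\sharp$. The last assertion of the theorem follows from \eqref{eq:fitt}.
\end{proof}

\end{document}
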